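\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{fact}[df]{Fact}
\theoremstyle{remark}
\newtheorem{rk}[df]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\LLr}{\mathscr{L}_{\mathrm{ring}}}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\ACFG}{\mathrm{ACFG}}
\newcommand{\acleq}{\mathrm{acl}^{eq}}
\newcommand{\dcleq}{\mathrm{dcl}^{eq}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{\left\{ {#1} \right\}}
\newcommand{\vect}[1]{\langle {#1} \rangle}

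\title{Minimal subgroups and imaginaries in $\ACFG$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(K,G)$ be an algebraically closed field of positive characteristic with a generic additive subgroup. We give a short proof of d'Elb\'ee's theorem that $(K,K/G)$ has weak elimination of imaginaries. The proof uses the definition of $\ACFG$ as a model companion, compactness, and standard properties of algebraically closed fields. It does not use the independence theorem.
\end{abstract}

\maketitle

\hrulefill
\tableofcontents
\hrulefill

\section*{Introduction}

The theory $\ACFG$, introduced by d'Elb\'ee in~\cite{dE21A}, axiomatises the existentially closed pairs $(K,G)$ where $K$ is an algebraically closed field of characteristic $p>0$ and $G$ is an additive subgroup of $K$. The cosets of $G$ cannot all be coded in $K$, even weakly. In~\cite[Theorem 2.15]{dE21B}, d'Elb\'ee showed that this is the only obstruction: the two-sorted structure $(K,K/G)$ has weak elimination of imaginaries. We give a new proof of this theorem, for every completion of $\ACFG$. The part of~\cite{dE21B} on forking is independent of this result and is not considered here (see~\cite{CK24} for a correction to that part).

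The original proof, which is the only one we know of, follows the method used for generic predicates and generic automorphisms~\cite{CP98,CH99}. This method has since been put in axiomatic form, see~\cite[Proposition 4.25]{CK19} and~\cite{MRK21}. For $\ACFG$ it has three stages.
\begin{enumerate}
\item The weak independence relation of~\cite{dE21A} is extended to bases that contain elements of $K/G$, by means of two kinds of representatives of cosets.
\item The independence theorem, proved in~\cite{dE21A}, is transferred to the extended relation.
\item Neumann's lemma and an indiscernible sequence provide two independent representatives of a given imaginary, to which the independence theorem is applied.
\end{enumerate}
None of these stages is needed below. We also do without the axioms of $\ACFG$ and the description of algebraic closure and types in $(K,K/G)$.

We follow instead the strategy devised by Hrushovski for valued fields~\cite{Hru14}, and developed by Johnson~\cite{Joh20} and Rideau~\cite[Section 9]{Rid19}: find in the equivalence class a global type which is almost canonical, and code that type. Replacing a definable set by a closure which is coded in a reduct is also a familiar device, compare~\cite{CKP23}. Our contribution is the choice of the type, and the way it is coded.

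Let $e$ be an imaginary, the class $X$ of some tuple. Take $a$ generic over $K$ in a component of the Zariski closure of $X$. The type of $a$ over $K$ is then specified by a subgroup $H$ of $\ol{K(a)}$ such that $H\cap K=G$. We choose $H$ \emph{minimal} among those for which $a$ lies in $X$. There are only finitely many such $H$, and they are finite over $G$. It follows that $H$ is generated over $G$ by elements $z-m$, where $z$ is algebraic over $a$ and $\acleq(e)\cap K$, and $m\in K$. The cosets $m+G$ are the parameters that we need from $K/G$.

Section~\ref{sec_gen} proves the finiteness of the set of minimal subgroups. Section~\ref{sec_im} obtains the decomposition $z-m$ and deduces the theorem.

\medskip
\noindent\textbf{Conventions and notations.} All fields have characteristic $p>0$. We write $\LLr$ for the language of rings, $\LL_G$ for $\LLr\cup\set{G}$, and $\ACF_G$ for the $\LL_G$-theory of algebraically closed fields with an additive subgroup. Its model companion is $\ACFG$~\cite[Section 5]{dE21A}. A bar denotes the algebraic closure of a field. The additive group generated by $S$ is $\vect{S}$; it is finite when $S$ is.

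Throughout, $(K,G)$ is a monster model of an arbitrary completion of $\ACFG$, and $\pi:K\to K/G$ is the quotient map. Thus, for $B$ countable, an imaginary is in $\dcleq(B)$ if and only if it is fixed by $\Aut((K,G)/B)$, and in $\acleq(B)$ if and only if its orbit under this group is finite. The structure $(K,K/G)$ consists of the field $K$, the group $K/G$ and the map $\pi$. Since equivalence relations can be pulled back along $\pi$, each of its imaginaries is interdefinable with an imaginary of $(K,G)$.

\section{Generalities on extensions of $(K,G)$}\label{sec_gen}

\subsection{Fields and diagrams}

We use the following classical properties of algebraically closed fields.

\begin{fact}\label{fact_acf}
Let $C$ be an algebraically closed subfield of $K$.
\begin{enumerate}
\item Every $\LLr$-definable set $D\subseteq K^k$ is $\LLr$-definable over a finite tuple $d$ which is fixed by all the field automorphisms of $K$ that preserve $D$.
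\item Every nonempty set which is $\LLr$-definable over $C$ has a point in $C$.
\item Let $W\subseteq K^n$ be an irreducible variety defined over $C$, and $a$ a generic point of $W$ over $K$. Every field automorphism of $K$ over $C$ extends to an automorphism of $\ol{K(a)}$ over $\ol{C(a)}$.
\end{enumerate}
\end{fact}

Here \textit{(1)} is elimination of imaginaries~\cite{Poi83} and \textit{(2)} is model completeness. Item \textit{(3)} holds because $K$ and $\ol{C(a)}$ are free, hence linearly disjoint, over the algebraically closed field $C$.

The next lemma is known from~\cite[Section 1]{dE21A}. We include the proof.

\begin{lm}\label{lm_diag}
If $(L,H)\models\ACF_G$, then $\ACFG\cup\Diag(L,H)$ is consistent and complete.
\end{lm}

\begin{proof}
Consistency is part of being a model companion. Let $(L_1,H_1)$ and $(L_2,H_2)$ be models of $\ACFG$ containing $(L,H)$. We may assume that $L_1$ and $L_2$ are subfields of an algebraically closed field $M$, with $L_1\cap L_2=L$. Then
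$$(H_1+H_2)\cap L_1=H_1+(H_2\cap L_1)=H_1+H=H_1,$$
and likewise $(H_1+H_2)\cap L_2=H_2$. So $(M,H_1+H_2)$ extends both structures. A model of $\ACFG$ containing it is an elementary extension of both, by model completeness.
\end{proof}

\subsection{Minimal subgroups}

Let $L$ be an algebraically closed field containing $K$.

\begin{df}
An \emph{extension of $G$} is an additive subgroup $H$ of $L$ such that $H\cap K=G$. For an $\LL_G$-sentence $\phi$ with parameters in $L$, we say that $H$ \emph{forces} $\phi$, and write $H\Vdash\phi$, if $\ACFG\cup\Diag(L,H)\vdash\phi$.
\end{df}

By Lemma~\ref{lm_diag}, an extension $H$ forces exactly one of $\phi$ and $\neg\phi$. By model completeness, it forces every sentence with parameters in $K$ which is true in $(K,G)$.

\begin{lm}[Minimal subgroups]\label{lm_min}
Assume that some extension of $G$ forces $\phi$. Then the extensions forcing $\phi$ that are minimal for inclusion form a finite nonempty set, and $G$ has finite index in each of them.
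\end{lm}

\begin{proof}
The extensions of $G$ form a closed, hence compact, subset of $\set{0,1}^L$. Each extension $H$ forces $\phi$ or $\neg\phi$, and a finite part of $\Diag(L,H)$ suffices for this. So the truth value of $H\Vdash\phi$ is a locally constant function of $H$. By compactness, there is a finite set $N\subseteq L$ such that this value depends only on $H\cap N$.

Assume that $H\Vdash\phi$ and let $H'=G+\vect{H\cap N}$. As $G\subseteq H'\subseteq H$, the group $H'$ is an extension of $G$. As $H'\cap N=H\cap N$, it forces $\phi$. So every extension forcing $\phi$ contains one of the form $G+\vect{S}$, with $S\subseteq N$, that also forces $\phi$. There are finitely many groups of this form, and $G$ has finite index in each. The lemma follows.
\end{proof}

\section{Imaginaries}\label{sec_im}

Fix $e\in(K,G)^{eq}$. It is the class of a tuple $b\in K^n$ for a $0$-definable equivalence relation $E$. Let $X=\set{x\in K^n\mid E(x,b)}$, and set
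$$C=\acleq(e)\cap K,\qquad \Gamma=\Aut((K,G)/Ce).$$
Then $C$ is a countable algebraically closed field, and an imaginary with finite $\Gamma$-orbit lies in $\acleq(Ce)=\acleq(e)$. Applying this to the tuple $d$ of Fact~\ref{fact_acf}\,\textit{(1)}, we get:
\begin{equation}\label{eq_def}
\text{an $\LLr$-definable set with finite $\Gamma$-orbit is $\LLr$-definable over $C$.}
\end{equation}

\subsection{A generic point of the class}\label{sub_generic}

Let $W$ be an irreducible component of the Zariski closure of $X$. The group $\Gamma$ permutes the finitely many components, so $W$ is defined over $C$ by~\eqref{eq_def}. The set $X\cap W$ is Zariski dense in $W$. By compactness, some elementary extension $(K^*,G^*)$ of $(K,G)$ contains a generic point $a$ of $W$ over $K$ such that $E(a,b)$ holds. From now on
$$A=\ol{C(a)},\qquad L=\ol{K(a)},$$
and extensions of $G$ are subgroups of this field $L$. By Lemma~\ref{lm_diag}, the extension $G^*\cap L$ forces $E(a,b)$.

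Let $\sigma\in\Aut(L/A)$ restrict to an automorphism of $(K,G)$. If $H$ is an extension of $G$, then so is $\sigma H$, and $\sigma$ is an isomorphism from $(L,H)$ to $(L,\sigma H)$ that fixes $a$. Hence
\begin{equation}\label{eq_transport}
H\Vdash E(a,b)\iff \sigma H\Vdash E(a,\sigma b).
\end{equation}

Let $\Sigma$ be the group of those $\sigma\in\Aut(L/A)$ that restrict to an element of $\Gamma$. The restriction map $\Sigma\to\Gamma$ is onto, by Fact~\ref{fact_acf}\,\textit{(3)}. For $\sigma\in\Sigma$ we have $E(b,\sigma b)$, so by~\eqref{eq_transport} the group $\Sigma$ permutes the extensions of $G$ that force $E(a,b)$.

\subsection{Cosets with a finite orbit}

The sort $K/G$ enters through the following lemma.

\begin{lm}\label{lm_split}
Let $h\in L$ be such that the coset $h+G$ has a finite orbit under $\Sigma$. Then there is $m\in K$ such that $h+m\in A$ and $\pi(m)\in\acleq(e)$.
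\end{lm}

\begin{proof}
Let $\Sigma_0$ be the stabiliser of $h+G$ in $\Sigma$. Its image $\Gamma_0$ in $\Gamma$ has finite index. For $k\in K$, let $Y_k\subseteq K^{n+1}$ be the locus of $(a,h+k)$ over $K$, so that $Y_k=Y_0+(0,k)$. If $\sigma\in\Sigma_0$, then $g=\sigma h-h$ is in $G$, and $\sigma Y_k$ is the locus of $(a,\sigma h+\sigma k)$, which is $Y_{g+\sigma k}$. Thus $\Gamma_0$ permutes the translates $Y_k$.

Choose an $\LLr$-formula $\psi(x,y,w)$ without parameters, an instance of which defines $Y_0$. The set
$$D=\set{d\in K^{|w|}\mid \psi(x,y,d)\text{ defines $Y_0+(0,k)$ for some $k\in K$}}$$
is nonempty, $\LLr$-definable and $\Gamma_0$-invariant. By~\eqref{eq_def} and Fact~\ref{fact_acf}\,\textit{(2)}, it has a point $d$ in $C$. Let $m\in K$ be such that $\psi(x,y,d)$ defines $Y_m$. As $Y_m$ is the locus of $(a,h+m)$ and $h+m$ is algebraic over $K(a)$, the formula $\psi(a,y,d)$ has finitely many solutions in $L$, and $h+m$ is one of them. Hence $h+m\in\ol{C(a)}=A$.

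Now every $\sigma\in\Sigma_0$ fixes $h+m$, so $\sigma m-m=h-\sigma h\in G$. Therefore $\Gamma_0$ fixes $\pi(m)$, and $\pi(m)\in\acleq(e)$.
\end{proof}

\subsection{Weak elimination of imaginaries}

\begin{thm}[d'Elb\'ee]\label{thm_wei}
For every $e\in(K,G)^{eq}$, there are finite tuples $c$ from $K$ and $\gamma$ from $K/G$ such that $c\gamma\in\acleq(e)$ and $e\in\dcleq(c\gamma)$. Hence $(K,K/G)$ has weak elimination of imaginaries.
\end{thm}

\begin{proof}
We keep the notation above. By Lemma~\ref{lm_min}, there is a minimal extension $H$ forcing $E(a,b)$, and it has the form
$$H=G+\vect{h_1,\dots,h_r}.$$
By the same lemma, the union of all the minimal extensions forcing $E(a,b)$ consists of finitely many cosets of $G$. This union is preserved by $\Sigma$, so each $h_i+G$ has a finite orbit. Lemma~\ref{lm_split} gives $m_1,\dots,m_r\in K$ with $h_i+m_i\in A$ for all $i$, such that $\gamma=(\pi(m_1),\dots,\pi(m_r))$ is in $\acleq(e)$.

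Let $\tau$ be any automorphism of $(K,G)$ over $C\gamma$. By Fact~\ref{fact_acf}\,\textit{(3)}, it extends to some $\sigma\in\Aut(L/A)$. As $\sigma$ fixes $h_i+m_i$ and $\tau$ fixes $\pi(m_i)$, we have
$$\sigma h_i-h_i=m_i-\tau m_i\in G\qquad\text{for all $i$}.$$
So $\sigma H=H$. By~\eqref{eq_transport}, $H$ forces both $E(a,b)$ and $E(a,\tau b)$. It follows that $E(b,\tau b)$ holds in $(K,G)$, that is, $\tau e=e$. We conclude that $e\in\dcleq(C\gamma)$, so $e\in\dcleq(c\gamma)$ for a finite tuple $c$ from $C$.
\end{proof}

\begin{ex}[Several minimal subgroups]
Quotients of the form $K/\zeta(G)$ are discussed in~\cite[Section 2]{dE21B}. Take $\zeta(x)=x^p-x$, assume that $1\notin G$, and let $e$ be the coset $b+\zeta(G)$. Here $a$ is transcendental over $K$. Choose $z\in A$ and $m\in K$ with $\zeta(z)=a$ and $\zeta(m)=b$. An extension of $G$ forces $a-b\in\zeta(G)$ if and only if it contains one of the elements $z-(m+j)$, for $j\in\F_p$. So there are exactly $p$ minimal ones, the groups $G+\vect{z-(m+j)}$. They give the $p$ cosets $\pi(m+j)$, each of which is algebraic over $e$ and determines $e$.
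\end{ex}

\begin{rk}
The type mentioned in the introduction is $\set{\phi(x)\in\LL_G(K)\mid H\Vdash\phi(a)}$, for $H$ as in the proof of Theorem~\ref{thm_wei}. It is a complete type over $K$ that contains $x\in X$, and the equality $\sigma H=H$ shows that it is invariant over $C\gamma$. In general, weak elimination cannot be improved to full elimination of imaginaries in $(K,K/G)$, see~\cite[Example 2.16]{dE21B}.
\end{rk}

\end{document}
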